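\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sss}{\subsubsection{}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Jet}{\mathscr{J}}
\newcommand{\Loop}{\mathscr{L}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sj}{\mathsf{j}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\Kos}{\mathsf{K}}
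\newcommand{\vac}{|\varnothing\rangle}
\newcommand{\hU}{\widehat{U}}
\newcommand{\ck}{\check{\kappa}}
\newcommand{\fr}{^{(1)}}
\newcommand{\pDfr}{\D^{\times(1)}}
\newcommand{\lp}{(\!(}
\newcommand{\rp}{)\!)}
\newcommand{\dlog}{d\log}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the Dhillon--Losev theorem on the affine Harish-Chandra center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split reductive group in characteristic $p$ above the Coxeter number, and let $\kappa$ be a nondegenerate level. Dhillon and Losev identified the Harish-Chandra centers of the affine vertex algebra and of the filtered complete enveloping algebra with functions on $(\ck^p-\ck)$-opers on the Frobenius twisted disc and punctured disc. We give a shorter proof of both identifications, including their equivariance under changes of coordinate.

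The invariants are built by lifting $p$th powers of classical invariants through the PBW filtration. Each obstruction is detected on the maximal torus, where the group acts by translations, and is then removed. The argument is the same at integral and non-integral levels. It uses no free field realization, no Verma or Wakimoto modules, and no explicit central elements for $\mathfrak{sl}_2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

\sss The Harish-Chandra center of an enveloping algebra is its subalgebra of group invariants. For a complex affine Kac--Moody algebra at the critical level, Feigin and Frenkel \cite{FF} identified it with functions on opers for the Langlands dual group. Arakawa, Topley and Villarreal \cite{ATV} studied the critical level in characteristic $p$. Dhillon and Losev \cite{DL} then showed that in characteristic $p$ every nondegenerate level has a large Harish-Chandra center, again described by opers. The purpose of this paper is to give a simpler proof of their result, which is Theorem \ref{t:main} below.

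\sss Let $\K$ be a field of characteristic $p$, and let $G$ be a pinned split connected reductive group over $\K$, with torus and Borel subgroup $H\subset B$ and Weyl group $W$. We assume that $p$ exceeds the Coxeter number of every simple factor. As in \cite{DL}, we take $2$ to be invertible; this is automatic unless $G$ is a torus.

Fix a nondegenerate invariant symmetric form $\kappa$ on $\g$, also viewed as a map $\g\to\g^*$. Put $\kappa'=\kappa-\frac12\kappa_\g$, where $\kappa_\g$ is the Killing form. The bracket of the affine algebra $\hat\g$ and the action of the loop group $\Loop G$ are
$$[X,X']+\Res\kappa'(dX,X'),\qquad g\cdot X=\Ad_gX+\Res\kappa'(g^{-1}dg,X),\qquad X,X'\in\g\lp t\rp .$$
Let $U$ be the enveloping algebra with the central element set to $1$, let $F_d$ be its PBW filtration, and let $I_N=U\cdot t^N\g[[t]]$. The affine vertex algebra and the filtered complete enveloping algebra are
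$$V=V_\kappa(\g)=U/I_0,\qquad \hU=\hU_\kappa(\hat\g)=\bigcup_d\varprojlim_N F_d(U/I_N).$$
The arc group $\Jet G$ acts on $V$, and $\Loop G$ acts on $\hU$. Invariance and equivariance always refer to points over an arbitrary commutative $\K$-algebra $\R$. We omit base change to $\R$ from the notation.

\sss Let $\D$ and $\D^\times$ be the disc and punctured disc with coordinate $t$. An $\R$-point of $\Aut(\D^\times)$ is a substitution $t\mapsto\phi(t)=\sum a_it^i$ in $\R\lp t\rp$, with $a_1$ invertible and $a_i$ nilpotent for $i\leqslant0$. It lies in $\Aut(\D)$ if $a_i=0$ for $i<0$. The Frobenius twists $\D\fr$ and $\pDfr$ have coordinate $\tau=t^p$, and $\phi$ acts on them by $\tau\mapsto\sum a_i^p\tau^i$.

Let $\ck$ be the invariant form on $\check\g$ whose restriction to $\check\h=\h^*$ is inverse to $\kappa|_\h$. Set
$$\lambda=\ck^p-\ck,$$
where $\ck^p$ is obtained by raising the matrix entries of $\ck$ in an $\mathbb F_p$-rational basis to the $p$th power. The spaces $\Op_\lambda$ of $\lambda$-opers for $\check G$ are recalled in Section \ref{ss:opers}. The filtered complete algebra of functions $\K[\Op_\lambda(\pDfr)]_f$ is recalled in Section \ref{ss:loopmain}.

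\begin{Thm}[{\cite[Theorem 1.1.1]{DL}}]\label{t:main}
There are canonical isomorphisms
$$V_\kappa(\g)^{\Jet G}\simeq\K[\Op_\lambda(\D\fr)],\qquad \hU_\kappa(\hat\g)^{\Loop G}\simeq\K[\Op_\lambda(\pDfr)]_f,$$
equivariant for $\Aut(\D)$ and $\Aut(\D^\times)$, respectively.
\end{Thm}

The first isomorphism is the one that turns the Harish-Chandra projection into the Miura map. The second is obtained from it by taking Fourier modes.

\subsection{The proof of Dhillon and Losev}

The main difficulty is to produce enough invariants. In \cite{DL} the free field realization is built from chiral differential operators, and the case of $\mathfrak{sl}_2$ is solved explicitly using Sugawara operators, $p$-centers and Poisson brackets. For general $G$, Verma modules are compared with Wakimoto modules away from the Kac--Kazhdan hyperplanes. The resulting endomorphisms are extended across those hyperplanes using a localization theorem and intertwining functors, and are then descended to $V$. Integral levels are treated by a separate argument. Equivariance on the punctured disc rests on a factorization of $\Aut(\D^\times)$ and a reduction to characteristic zero. None of these steps is used here.

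\subsection{Approach of this paper}

\sss Suppose $v\in V$ is invariant modulo $F_m$. The leading term of $gv-v$ is a cocycle of $\Jet G$ with values in $\gr V=\K[\Jet\g^*]$. A Kostant slice shows that the class of this cocycle is determined by its restriction to $\Jet H\times\Jet\h^*$.

\sss To compute this restriction we use the PBW projection $\pi:V\to V_\kappa(\h)$. It is not $\Jet H$-equivariant, but on an almost invariant vector it is equivariant to one order more than one would expect (Proposition \ref{p:HC}). Since $\Jet H$ acts on $V_\kappa(\h)$ by translations, the restricted cocycle is the derivative of a polynomial on $\Jet\h^*$. A computation with $2\times2$ matrices shows that this polynomial can be taken to be a classical invariant. Subtracting a lift of it from $v$ removes the obstruction.

\sss It follows that the symbols of invariants are exactly the linear combinations of $p$th powers of classical invariants. In semisimple rank one, these symbols and coordinate invariance leave only one possibility for the image of $\pi$. The general case follows by comparison with the minimal Levi subgroups. The statement on the punctured disc is then deduced from the transformation rule for fields.

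\subsection{Earlier work}

We assume no result of \cite{DL}, but we borrow several ideas from it: the description of the invariants for a torus, the test loops $1-\epsilon t$ and $t-\epsilon$, and the recognition of opers as an intersection over minimal Levi subgroups.

In characteristic zero, the cohomology of $\g[[t]]$ with values in $\gr V$ was computed by Fishel, Grojnowski and Teleman \cite{FGT}. Frenkel and Teleman \cite{FT} studied the PBW spectral sequence, taking the Feigin--Frenkel theorem as an input, and found that changing the level produces the de Rham differential. Formula \eqref{e:first} below is a group version of their observation. Detecting a cocycle on the Cartan subalgebra is a step in the Feigin--Frenkel construction of Wakimoto modules \cite[\S3]{F1}. The descent along a Kostant slice is the one familiar from regular centralizers \cite{N}.

The description of classical invariants on arcs and loops goes back to Beilinson and Drinfeld \cite{BD1}; see \cite[\S\S3.4, 4.3]{F2}, and \cite{ATV} in characteristic $p$. The PBW projection appears at the critical level in \cite{CM}. The treatment of the semi-infinite complex in Section \ref{s:HC} adapts \cite{dBT}, \cite[Ch.~15]{FBZ} and \cite[\S3.8]{BD2}. The transformation rule for fields is standard over $\mathbb C$ \cite[Chs.~6--7]{FBZ}. The contribution of this paper is the lifting argument, which rests on Propositions \ref{p:classical}(3) and \ref{p:HC}, together with the rigidity argument of Lemma \ref{l:rigid}.

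\subsection{Organization of the paper}

Section \ref{s:arcs} treats cocycles on arc spaces, and Section \ref{s:HC} the Harish-Chandra projection. Section \ref{s:lift} combines them to construct the invariants. The two isomorphisms of Theorem \ref{t:main} are established in Sections \ref{s:opers} and \ref{s:loop}.

\section{Cocycles on arc spaces}\label{s:arcs}

\subsection{Recollections}

\sss We write $\Jet X$ for the arc space of a smooth variety $X$. Every function on $\Jet X$ comes from a finite jet scheme, and geometric arguments tacitly take place there. Passing to jets preserves smooth surjections. If $X'\to X$ is \'etale, then $\Jet X'=X'\times_X\Jet X$.

The residue pairing identifies $\gr V$ with functions on $\Jet\g^*=\g^*[[t]]dt$. The symbol in degree $d$ is denoted by $\sigma_d$. For a Levi subgroup $L\supset H$ we regard $\fl^*$ as the annihilator in $\g^*$ of the other root spaces. If $A$ is a polynomial algebra, $A\fr$ denotes the $\K$-span of its $p$th powers, which is the kernel of the differential $d$.

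\sss We use the following facts, valid under our assumption on $p$; see \cite[\S\S2.3, 3.1--3.3]{R} and \cite[\S7]{J}.
\begin{enumerate}
\item[(K1)] The order of $W$ is prime to $p$, and $\fc:=\g^*/\!/G=\h^*/W$ is an affine space. Let $\Delta\in\K[\fc]$ be the discriminant, and let the subscript $\mathrm{rs}$ denote the locus $\Delta\neq0$. The maps $\h^*_{\mathrm{rs}}\to\fc_{\mathrm{rs}}$ and $G/H\times\h^*_{\mathrm{rs}}\to\g^*_{\mathrm{rs}}$ are $W$-torsors. A general point of the wall of a root $\alpha$ has stabilizer $\{1,s_\alpha\}$ in $W$.
\item[(K2)] There is a Kostant slice $\Sigma\subset\g^*$ mapping isomorphically to $\fc$. The action map $G\times\Sigma\to\g^*_{\mathrm{reg}}$ is smooth and surjective.
\item[(K3)] The fibers of $\g^*\to\fc$ are irreducible and of the same dimension.
\end{enumerate}
Every fiber meets $\g^*_{\mathrm{reg}}$, and the fibers over $\fc_{\mathrm{rs}}$ lie in it. So the complement of $\g^*_{\mathrm{reg}}$ has codimension at least two.

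Put $\I=\K[\Jet\fc]$. For a simple root $\alpha$, let $L_\alpha$ be the corresponding minimal Levi subgroup, and put $\I_\alpha=\K[\Jet(\h^*/s_\alpha)]$. We view $\Delta$ as an element of $\I$ by evaluating at $t=0$.

\subsection{Main result}

\sss A \emph{cocycle} is a function $c$ on $\Jet G\times\Jet\g^*$ satisfying
$$c(g_1g_2,\xi)=c(g_1,\xi)+c(g_2,g_1^{-1}\xi).$$
It is a \emph{coboundary} if it has the form $y(g^{-1}\xi)-y(\xi)$. We write $c_H$ for the restriction of $c$ to $\Jet H\times\Jet\h^*$. The cocycle identity implies
\begin{equation}\label{e:conj}
c(kgk^{-1},k\xi)=c(g,\xi)\qquad\text{whenever }g\xi=\xi .
\end{equation}

\sss For $g\in\Jet H(\R)$, let $\partial_g$ be the derivative on $\Jet\h^*$ along the constant vector $\kappa(\dlog g)$. If $\check\nu$ is a cocharacter and $\epsilon$ is nilpotent, then
\begin{equation}\label{e:test}
\dlog\check\nu(1-\epsilon t)=-\check\nu\sum_{n\geqslant1}\epsilon^nt^{n-1}dt .
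\end{equation}
The order of nilpotence is arbitrary and $\kappa$ is nondegenerate. Hence $\partial_g\theta=0$ for all $g$ if and only if $d\theta=0$.

\begin{Prop}\label{p:classical}
The following claims hold.
\begin{enumerate}
\item $\K[\Jet\g^*]^{\Jet G}=\I$.
\item A cocycle $c$ with $c_H=0$ is a coboundary.
\item Let $c$ be a cocycle such that $c_H(g,\cdot)=\partial_g\theta$ for some $\theta\in\K[\Jet\h^*]$ and all $g$. Then $\theta$ can be chosen in $\I$.
\end{enumerate}
\end{Prop}

If $c$ is homogeneous of degree $m$ in $\xi$, then by taking homogeneous components we may choose $y$ of degree $m$ in (2) and $\theta$ of degree $m+1$ in (3).

\subsection{Descent to $\Jet\fc$}

\begin{Lem}\label{l:descent}
The following claims hold.
\begin{enumerate}
\item We have $\I\subset\K[\Jet\h^*]^W\subset\I[\Delta^{-1}]$ and $\I\cap\K[\Jet\h^*]\fr=\I\fr$.
\item We have $\bigcap_\alpha\I_\alpha=\I$, where $\alpha$ runs over the simple roots.
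\item Let $\theta\in\K[\Jet\h^*]^W$, and suppose that $d\theta$ is regular on $\Jet(\h^*/s_\alpha)$ for every simple $\alpha$. Then $d\theta=df$ for some $f\in\I$.
\end{enumerate}
\end{Lem}

\begin{proof}
The map $\Jet\h^*\to\Jet\fc$ is a $W$-torsor over the locus $\Delta\neq0$. This gives (1).

Each irreducible component of $\{\Delta=0\}\subset\fc$ is the image of the wall of a simple root $\alpha$. The map $\h^*/s_\alpha\to\fc$ is \'etale at a general point of that wall, and so is the induced map on jets. Hence a function or $1$-form on $\Jet\fc_{\mathrm{rs}}$ is regular on $\Jet\fc$ as soon as its pullback to every $\Jet(\h^*/s_\alpha)$ is regular. This proves (2), since the $s_\alpha$ generate $W$. It also shows that in (3) the form $d\theta$ is regular on $\Jet\fc$.

Let $x_j$ be coordinates on $\Jet\fc$. The monomials $x^\beta$ with all exponents less than $p$ form a basis of $\I$ over $\I\fr$, and of $\I[\Delta^{-1}]$ over $\I\fr[\Delta^{-p}]$. Write $\theta=\sum\theta_\beta x^\beta$ in this basis. Then $x_j\,\partial\theta/\partial x_j=\sum\beta_j\theta_\beta x^\beta$ lies in $\I$ for every $j$. So $\theta_\beta\in\I\fr$ for $\beta\neq0$, and we take $f=\theta-\theta_0$.
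\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Proposition \ref{p:classical}]
{\it Step 1}. By (K2), the map $\Jet G\times\Jet\Sigma\to\Jet\g^*_{\mathrm{reg}}$ is smooth and surjective. So an invariant function agrees with the element of $\I$ that has the same restriction to $\Jet\Sigma$. This proves (1).

{\it Step 2}. Suppose $c_H=0$. The preimage of $\Jet\Sigma$ under the map of Step 1 is the stabilizer scheme $\{(g,s):gs=s\}$, which is therefore smooth over $\Jet\Sigma$. In particular it is reduced, and its part over $\Delta\ne0$ is dense. By (K1), each geometric point of that part is conjugate to a point of $\Jet H\times\Jet\h^*$. So $c$ vanishes on the stabilizer scheme, by \eqref{e:conj}.

The cocycle identity now shows that $c(g,s)$, for $s\in\Jet\Sigma$, depends only on $g^{-1}s$. By flat descent, $y(g^{-1}s)=c(g,s)$ defines a function $y$ on $\Jet\g^*_{\mathrm{reg}}$. It extends to $\Jet\g^*$ because the complement has codimension at least two. For $\xi=g_1^{-1}s$ we have
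$$c(g,\xi)=c(g_1g,s)-c(g_1,s)=y(g^{-1}\xi)-y(\xi).$$
This proves (2).

{\it Step 3}. We turn to (3). Applying \eqref{e:conj} with $k$ in the normalizer of $H$ gives $\partial_g(w\theta)=\partial_g\theta$ for $w\in W$. After averaging, we may assume that $\theta$ is $W$-invariant. By Lemma \ref{l:descent}(3), it suffices to fix a simple root $\alpha$ and show that $d\theta$ is regular on $\Jet(\h^*/s_\alpha)$.

Write $\xi\in\h^*[[t]]$ as $\zeta+x\alpha$ with $\langle\zeta,\check\alpha\rangle=0$, and put $q=x^2=\sum q_nt^n$. The coefficients of $\zeta$ and $q$ freely generate $\I_\alpha$, and $\theta\in\I_\alpha[q_0^{-1}]$. We must show that the partial derivatives of $\theta$ in these variables lie in $\I_\alpha$. We have $\kappa(\check\alpha)=k_\alpha\alpha$ with $k_\alpha\in\K^\times$.

Put $L=L_\alpha$. Suppose $\xi\mapsto g(\xi)$ is a $\Jet L$-equivariant map $\Jet\fl^*\to\Jet L$, defined over some $\R$, such that $g(\xi)$ fixes $\xi$. By \eqref{e:conj} the function $c(g(\xi),\xi)$ is $\Jet L$-invariant. By (1) for $L$, its restriction to $\Jet\h^*$ lies in $\I_\alpha\otimes\R$. We use this twice.

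{\it Step 4}. First take the constant map $g=\check\nu(1-\epsilon t)$, where $\langle\alpha,\check\nu\rangle=0$. The vectors $\kappa(\check\nu)$ span the hyperplane $\check\alpha=0$. So \eqref{e:test} shows that the derivatives of $\theta$ in the coefficients of $\zeta$ lie in $\I_\alpha$.

{\it Step 5}. For $\xi\in\fl^*[[t]]$, let $\bar\xi$ be the traceless $2\times2$ matrix that represents $\xi|_{\mathfrak{sl}_2}$ under the trace form. Let $g(\xi)$ be the image in $\Jet L$ of the Cayley transform
$$(1+\epsilon\bar\xi)(1-\epsilon\bar\xi)^{-1}\in\Jet\mathrm{SL}_2,\qquad\epsilon\text{ nilpotent}.$$
For $\xi=\zeta+x\alpha$ we get $g(\xi)=\check\alpha\bigl(\frac{1+\epsilon x}{1-\epsilon x}\bigr)$. In the coordinates $(\zeta,q)$, the tangent vector $\kappa(\dlog g(\xi))$ is therefore
$$\dot\zeta=0,\qquad\dot q=2x\cdot k_\alpha\frac{2\epsilon x'}{1-\epsilon^2x^2}=2k_\alpha\sum_{j\geqslant0}\epsilon^{2j+1}q^jq',$$
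where the prime denotes $d/dt$. So the derivative of $\theta$ along $\dot q=q^jq'$ lies in $\I_\alpha$ for every $j$. Taking $\I_\alpha$-linear combinations, the same holds along $\dot q=(q-q_0)^jq'$.

Now $(q-q_0)^jq'=q_1^{j+1}t^j+O(t^{j+1})$, and $\theta$ involves only finitely many $q_n$. We have thus obtained a triangular linear system for the $\partial\theta/\partial q_n$ whose diagonal entries are powers of $q_1$. Hence
$$\partial\theta/\partial q_n\in\I_\alpha[q_1^{-1}]\cap\I_\alpha[q_0^{-1}]=\I_\alpha.\qedhere$$
\end{proof}

\section{The Harish-Chandra projection}\label{s:HC}

\subsection{Main result}

\sss Let $P=L\ltimes N$ be a parabolic subgroup containing $B$, and let $\n^-$ be the opposite nilradical. For $\mathfrak a\subset\g$ write $\mathfrak a_{<0}=t^{-1}\mathfrak a[t^{-1}]$. By the PBW theorem,
$$V=U(\g_{<0})=U(\fl_{<0})\oplus\bigl(\n_{<0}U(\g_{<0})+U(\g_{<0})\n^-_{<0}\bigr).$$
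Let $\pi_L:V\to V_\kappa(\fl)=U(\fl_{<0})$ be the projection to the first summand. Here the level of $V_\kappa(\fl)$ is shifted by the Killing form of $\fl$. We write $\pi=\pi_H$, and $\pi^L$ for the analogue of $\pi$ for the group $L$.

The map $\pi_L$ is filtered and commutes with left multiplication by $\fl_{<0}$. Its associated graded is restriction to $\Jet\fl^*$. We have $\pi=\pi^L\circ\pi_L$. As for the usual Harish-Chandra projection, $\pi$ is multiplicative on $U(\g_{<0})^H$.

\sss Put $\Gamma=\Aut(\D)\ltimes\Jet L$ and $\rho_P=\frac12\tr_\n\in\fl^*$. Let $\Gamma$ act on $V$ in the natural way. On $V_\kappa(\fl)$, let $\Jet L$ act as usual, and let $\Aut(\D)$ fix the vacuum and act on the affine algebra by
\begin{equation}\label{e:twist}
\phi\cdot X=\phi X-\Res\bigl(\rho_P(\phi X)\,\dlog\phi'\bigr).
\end{equation}
We set $F_m=0$ for $m<0$.

\begin{Prop}\label{p:HC}
Suppose $v\in V$ satisfies $\n[[t]]v\subset F_mV$. Then for every $\gamma\in\Gamma(\R)$,
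$$\pi_L(\gamma v)-\gamma\pi_L(v)\in F_{m-1}V_\kappa(\fl).$$
In particular, $\pi_L$ restricts to an $\Aut(\D)$-equivariant map $V^{\Jet G}\to V_\kappa(\fl)^{\Jet L}$.
\end{Prop}

\subsection{The semi-infinite complex}

\sss Choose a basis $e_a$ of $\n$ consisting of root vectors, with structure constants $c_{ab}^c$. Consider the Clifford algebra of $\n\lp t\rp\oplus\n^*\lp t\rp dt$. Write $\psi(X)$ for the generator attached to $X\in\n\lp t\rp$, put $\psi_{a,n}=\psi(e_at^n)$, and let $\psi^*_{a,n}$ be the dual generators. Thus $[\psi_{a,m},\psi^*_{b,n}]=\delta_{ab}\delta_{m+n,0}$, where brackets are supercommutators.

Let $\Lambda$ be the Fock module, generated by a vacuum vector killed by $\n[[t]]\oplus\n^*[[t]]dt$. The group $\Gamma$ preserves this subspace, so it acts on $\Lambda$ and on $C=V\otimes\Lambda$. Give $\psi^*$ and $\psi$ cohomological degrees $1$ and $-1$. For $X\in\fp\lp t\rp$ put
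$$\sj(X)=\sum_{a,n}{:}\psi([X,e_at^{-n}])\,\psi^*_{a,n}{:}\,,\qquad\widehat X=X+\sj(X).$$
Then $[\widehat X,\psi(X')]=\psi([X,X'])$.

\sss The fermionic currents satisfy the standard relations
$$[\sj(xt^m),\sj(yt^n)]=\sj([x,y]t^{m+n})+m\,\delta_{m+n,0}\tr_\n(xy),$$
$$[t^{m+1}\partial_t,\sj(xt^n)]=n\,\sj(xt^{m+n})-\tbinom{m+1}{2}\delta_{m+n,0}\tr_\n(x)\qquad(m\geqslant0).$$
Their integrated forms, for $g\in\Jet L$ and $\phi\in\Aut(\D)$, are
\begin{equation}\label{e:ghost}
\begin{split}
g\,\sj(X)g^{-1}&=\sj(\Ad_gX)+\Res\tr_\n(g^{-1}dg\cdot X),\\
\phi\,\sj(X)\phi^{-1}&=\sj(\phi X)-\Res\bigl(\rho_P(\phi X)\dlog\phi'\bigr).
\end{split}
\end{equation}
Indeed, for $g$, and for $\phi$ fixing the origin, these are polynomial identities on group schemes flat over $\mathbb Z[\frac12]$. They can be checked over $\mathbb C$, where they follow from the two commutators by connectedness. The remaining substitutions $t\mapsto t+\epsilon$ preserve normal ordering and have $\phi'=1$.

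On $\fl$ we have $\kappa_\g=\kappa_\fl+2\tr_\n$ as bilinear forms. So the operators $\widehat X$, for $X\in\fl\lp t\rp$, represent the affine algebra of $\fl$ at level $\kappa-\frac12\kappa_\fl$. Those with $X\in\fl[[t]]$ kill the vacuum. We obtain a map
$$i:V_\kappa(\fl)\to C,\qquad X_1\cdots X_k\vac\mapsto\widehat X_1\cdots\widehat X_k\vac,$$
and it is $\Gamma$-equivariant by \eqref{e:ghost}.

\sss The differential on $C$ is
$$Q=\sum_{a,n}(e_at^n)\,\psi^*_{a,-n}-\frac12\sum c_{ab}^c\,\psi^*_{a,m}\psi^*_{b,n}\psi_{c,-m-n}.$$
It satisfies $[Q,\psi(X)]=\widehat X$ for $X\in\n\lp t\rp$, and
\begin{equation}\label{e:Qv}
Q(v\otimes\vac)=\sum_{a}\sum_{n\geqslant0}(e_at^n)v\otimes\psi^*_{a,-n}\vac .
\end{equation}

\begin{Lem}\label{l:Q}
The operator $Q$ commutes with $\Gamma$ and with $\widehat X$ for $X\in\fp\lp t\rp$. Moreover, $Q^2=0$ and $Q\circ i=0$.
\end{Lem}

\begin{proof}
An operator $E$ of positive degree that supercommutes with all $\psi(X')$ is zero. To see this, let $w\in C$ involve $j$ creation operators $\psi^*$ and none of type $\psi$. By induction on $j$, the vector $Ew$ is killed by $\psi(\n[[t]])$. A vector of positive degree with this property vanishes. Such $w$ generate $C$ under the $\psi(X')$, so $E=0$.

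For $X'\in\n\lp t\rp$, all the scalar terms above vanish for weight reasons. Thus $\gamma\widehat{X'}\gamma^{-1}=\widehat{\gamma X'}$ and $[\widehat X,\widehat{X'}]=\widehat{[X,X']}$. It follows that the previous paragraph applies to $\gamma Q\gamma^{-1}-Q$, to $[Q,\widehat X]$, and then to $Q^2$. Finally, $Q\vac=0$ gives $Q\circ i=0$.
\end{proof}

\subsection{Proof of the main result}

\sss Extend the PBW filtration to $C$ by giving the creation operators $\psi$ degree $1$ and the creation operators $\psi^*$ degree $0$. The maps $i$ and $Q$ and the action of $\Gamma$ preserve it. For $Q$, note that every monomial containing a factor that raises the filtration also contains a $\psi^*_{a,n}$ with $n>0$, which lowers it.

Let $\Pi:C\to V_\kappa(\fl)$ send $v\otimes\omega$ to $\pi_L(v)$ times the coefficient of the vacuum in $\omega$. For $X\in\fp_{<0}$, the image of $\sj(X)$ has no vacuum component. Hence $\Pi\circ i=\mathrm{id}$, and $\Pi$ kills the images of $\psi(X)$ and $\widehat X$ for $X\in\n_{<0}$. Every vector of degree $-1$ is a sum of vectors $\psi(X)w$ with $X\in\n_{<0}$, and $Q\psi(X)w=\widehat Xw-\psi(X)Qw$. So $\Pi\circ Q=0$.

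The space $\gr C$ is the free supercommutative algebra on the creation operators. The map $\gr\Pi$ sets the fermions to zero and restricts to $\Jet\fl^*$, so it is $\Gamma$-equivariant.

\sss Choose a central cocharacter of $L$ with positive weights on $\n$; the word \emph{weight} refers to it in the rest of this section. Let $C'$ be the weight zero part of $\ker\Pi$. It is a subcomplex of $C$.

\begin{Lem}\label{l:acyclic}
The complex $\gr C'$ is acyclic.
\end{Lem}

\begin{proof}
For $X\in\n_{<0}$, the operator $\widehat X$ acts on $\gr C$ as multiplication by $X$ plus a quadratic expression in the fermions. So we may use the $\widehat X$ in place of these $X$ as free generators of $\gr C$. Let $\Kos$ be the subalgebra generated by the $\psi(X)$ and $\widehat X$ with $X\in\n_{<0}$. Since $[Q,\psi(X)]=\widehat X$ and $[Q,\widehat X]=0$, the algebra $\Kos$ is a Koszul complex, and $\gr C$ is a differential graded $\Kos$-module which is free over $\Kos$. The weight components $\Kos_w$ are acyclic for $w>0$.

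Filter $\Kos_{>0}\gr C$ by the subcomplexes $\Kos_{\geqslant w}\gr C$. The filtration is finite in each degree for loop rotation. Its quotients $\Kos_w\otimes(\gr C/\Kos_{>0}\gr C)$ are acyclic. Hence $\Kos_{>0}\gr C$ is acyclic.

The remaining generators of $\gr C$ are $\fl_{<0}$, of weight zero, and $\n^-_{<0}$ and the $\psi^*$, of negative weight. So $\gr\Pi$ identifies the weight zero part of $\gr C/\Kos_{>0}\gr C$ with $\gr V_\kappa(\fl)$. Therefore $\gr C'$ is the weight zero part of $\Kos_{>0}\gr C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:HC}]
The hypothesis passes to the weight components of $v$. The group $\Gamma$ preserves weights, and $\pi_L$ kills nonzero weights. So we may assume that $v$ has weight zero.

Put $y=v\otimes\vac-i(\pi_Lv)\in C'$. By \eqref{e:Qv} and the hypothesis, $Qy\in F_mC$. Applying Lemma \ref{l:acyclic} repeatedly to the leading term of $y$, we can write $y=Qw+y'$ with $y'\in F_mC'$. Since $i$ and $Q$ are equivariant and $\Pi Q=0$,
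$$\pi_L(\gamma v)-\gamma\pi_L(v)=\Pi(\gamma y)=\Pi(\gamma y').$$
As $\gr\Pi$ is equivariant, the right side is congruent modulo $F_{m-1}$ to $\gamma\Pi(y')=0$.
\end{proof}

\section{Construction of invariants}\label{s:lift}

\subsection{Main result}

Put $Z=V^{\Jet G}$ and $Z_H=V_\kappa(\h)^{\Jet H}$. The modes of an element of $Z$ commute with $\hat\g$. Hence the vertex algebra product on $Z$ is the restriction of the product on $U(\g_{<0})$. By Proposition \ref{p:HC}, $\pi:Z\to Z_H$ is an $\Aut(\D)$-equivariant algebra homomorphism. It is injective and preserves PBW degrees, because $\gr Z\subset\I$ restricts injectively to $\Jet\h^*$.

\begin{Thm}\label{t:lift}
We have $\gr Z=\I\fr$.
\end{Thm}

We say that $v\in V$ is \emph{invariant modulo $F_m$} if $gv-v\in F_m$ for all $g\in\Jet G(\R)$. In that case $c_v(g,\xi)=\sigma_m(gv-v)(\xi)$ is a cocycle, homogeneous of degree $m$ in $\xi$.

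\subsection{The case of a torus}

\sss As an algebra, $V_\kappa(\h)=U(\h_{<0})$ is $\K[\Jet\h^*]$. The group $\Jet H$ acts by translations:
$$(gu)(\xi)=u(\xi+\kappa(\dlog g)).$$
Consequently
\begin{equation}\label{e:torus}
\sigma_m(gu-u)=\partial_g\,\sigma_{m+1}(u)\qquad\text{for }u\in F_{m+1}V_\kappa(\h).
\end{equation}

\sss For $s\in\R[[t]]^\times$ and $f\in\R\lp t\rp$ we have Cartier's identity
\begin{equation}\label{e:cartier}
\Res(f^p\dlog s)=\bigl(\Res f\dlog s\bigr)^p .
\end{equation}
By additivity and continuity it reduces to the case $s=1-at^j$ and $f=t^{-n}$, where it is immediate.

Let $\mu$ run over a basis of the character lattice of $H$, viewed also as a basis of $\h^*$. Put
$$b^\mu(f)=\kappa^{-1}(\mu)\otimes f,\qquad\tilde b^\mu(f)=b^\mu(f)^p-b^\mu(f^p).$$
Then $g\cdot b^\mu(f)=b^\mu(f)+\Res f\dlog\mu(g)$. So $\tilde b^\mu(f)$ is $\Jet H$-invariant by \eqref{e:cartier}.

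\begin{Lem}\label{l:torus}
The algebra $Z_H$ is freely generated by the $\tilde b^\mu(t^n)$ with $n<0$. If $u\in V_\kappa(\h)$ is invariant modulo $F_m$, then $u\in Z_H+F_{m+1}$.
\end{Lem}

\begin{proof}
The symbols of the $\tilde b^\mu(t^n)$ freely generate $\K[\Jet\h^*]\fr$. Suppose $u$ has degree greater than $m+1$. By \eqref{e:torus} its symbol is killed by every $\partial_g$, so it lies in $\K[\Jet\h^*]\fr$. Subtracting a polynomial in the $\tilde b^\mu(t^n)$ therefore lowers the degree of $u$. Induction gives the second claim, and the case $m=-1$ gives the first.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{t:lift}]
{\it Step 1}. Let $v$ be invariant modulo $F_m$. Differentiating gives $\n[[t]]v\subset F_m$, where $\n$ is the nilradical of $\operatorname{Lie}B$. By Proposition \ref{p:HC},
$$g\pi(v)-\pi(v)\equiv\pi(gv-v)\pmod{F_{m-1}},\qquad g\in\Jet H.$$
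So $\pi(v)$ is invariant modulo $F_m$, and $(c_v)_H=c_{\pi(v)}$. By Lemma \ref{l:torus} and \eqref{e:torus},
\begin{equation}\label{e:exact}
(c_v)_H(g,\cdot)=\partial_g\theta\quad\text{for some }\theta\in\K[\Jet\h^*]\text{ independent of }g.
\end{equation}
In the special case where $v\in F_{m+1}$ has symbol $f\in\I$, we obtain
\begin{equation}\label{e:first}
(c_v)_H(g,\cdot)=\partial_g\bigl(f|_{\Jet\h^*}\bigr).
\end{equation}

{\it Step 2}. If $f$ is the symbol of an element of $Z$, then $f\in\I$, and \eqref{e:first} shows that $f|_{\Jet\h^*}$ has zero differential. By Lemma \ref{l:descent}(1), $\gr Z\subset\I\fr$.

{\it Step 3}. Suppose $v$ is invariant modulo $F_m$ and $(c_v)_H=0$. By Proposition \ref{p:classical}(2), $c_v$ is the coboundary of a polynomial of degree $m$. Subtracting from $v$ a lift of this polynomial to $F_m$, we make $v$ invariant modulo $F_{m-1}$.

{\it Step 4}. Suppose only that $v$ is invariant modulo $F_m$. By \eqref{e:exact} and Proposition \ref{p:classical}(3), we have $(c_v)_H(g,\cdot)=\partial_gf$ for some $f\in\I$ of degree $m+1$. Let $v'\in F_{m+1}$ be a lift of $f$. By \eqref{e:first}, Step 3 applies to $v-v'$. Thus $v$ can be made invariant modulo $F_{m-1}$ by subtracting an element of $F_{m+1}$.

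{\it Step 5}. Let $f\in\I\fr$ be homogeneous of degree $d$, and let $v\in F_d$ be a lift. Then $v$ is invariant modulo $F_{d-1}$, and $(c_v)_H=0$ by \eqref{e:first}. Apply Step 3 with $m=d-1$, and then Step 4 with $m=d-2,\dots,0$. All the corrections lie in $F_{d-1}$, so the result is an invariant with symbol $f$.
\end{proof}

\section{Identification with opers}\label{s:opers}

\subsection{Opers and the Miura map}\label{ss:opers}

\sss Let $\check N$ be the unipotent radical of the Borel subgroup of $\check G$. Let $\sff\in\check\g^*$ be the sum of the covectors dual to the simple root vectors in the pinning. In a trivialization, a $\lambda$-connection is a $\check\g^*$-valued $1$-form $A$, and the adjoint group of $\check G$ acts by
$$g\cdot A=\Ad^*_gA+\lambda(dg\,g^{-1}).$$
The opposite sign convention differs by $A\mapsto-A$.

A $\lambda$-oper is such a connection with a reduction to the Borel subgroup, for which the components along the negative simple roots are invertible and the other negative components vanish \cite[\S12]{DL}. Using the adjoint torus to normalize the invertible components, we get
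$$\Op_\lambda(\D\fr)=(\sff+\check\n^\perp[[\tau]])d\tau\big/\check N[[\tau]],\qquad\Op_\lambda(\pDfr)=(\sff+\check\n^\perp\lp\tau\rp)d\tau\big/\check N\lp\tau\rp .$$
A change of coordinate $\phi$ in the variable $\tau$ acts by substitution, followed by the gauge transformation $\rho(\phi')$ that restores $\sff$. Here $\rho=\rho_B$ is viewed as a cocharacter of the adjoint torus.

\sss The map $\check\n\to\check\n^\perp$, $x\mapsto\operatorname{ad}^*_x\sff$, is injective \cite[Lemma 3.1.2]{R}. Choose a complement $\mathfrak s$ to its image, graded by height and defined over $\mathbb F_p$. Choose homogeneous $\mathbb F_p$-rational coordinates $y_i$ on $\mathfrak s$, of heights $d_i-1$.

Each oper has a unique representative $(\sff+y(\tau))d\tau$ with $y(\tau)$ valued in $\mathfrak s$. This is the induction on height of Drinfeld and Sokolov \cite{DS}. At the $j$th step, a gauge transformation of height $j+1$ moves the component of height $j$ into $\mathfrak s$, and the term $\lambda(dg\,g^{-1})$ affects only larger heights. Writing $y_i(\tau)=\sum y_{i,n}\tau^n$, we have $\K[\Op_\lambda(\D\fr)]=\K[y_{i,n}]_{n\geqslant0}$.

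\sss Let $\M$ be the algebra of functions on $\check\h^*[[\tau]]d\tau$, filtered by polynomial degree. The \emph{Miura map} sends $A\in\check\h^*[[\tau]]d\tau$ to the oper $\sff\,d\tau+A$. It is $\Aut(\D\fr)$-equivariant for the action $A\mapsto\phi A+\lambda(\rho)\dlog\phi'$. On the linear functions $\ell^\mu(f)=\Res_\tau f\langle\mu,A\rangle$, where $\mu\in\check\h$, this action reads
\begin{equation}\label{e:ell}
\phi\cdot\ell^\mu(f)=\ell^\mu(\phi f)-\lambda(\mu,\rho)\Res_\tau\bigl(\phi(f)\dlog\phi'\bigr).
\end{equation}
We write $\ell^\mu_n=\ell^\mu(\tau^n)$.

If $\lambda$ is replaced by $\hbar\lambda$, the pullback of $y_i(\tau)$ is homogeneous of degree $d_i$ in $(A,\hbar)$. At $\hbar=0$ it equals $Q_i(A(\tau))$, where by Kostant's theorem \cite[Theorem 3.2.2]{R} the $Q_i$ freely generate $\K[\check\h^*]^W$. So the pullback under the Miura map is injective. Its image $\sP_G\subset\M$ satisfies $\gr\sP_G=\K[\Jet(\check\h^*/W)]$.

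\sss Let $\alpha$ be a simple root. The root subgroup of $\check\alpha$ fixes the summands of $\sff$ attached to the other simple roots. Hence the Miura map for $G$ factors through the Miura map for $L_\alpha$, and
\begin{equation}\label{e:levi}
\sP_G\subset\sP_{L_\alpha}.
\end{equation}

\subsection{The case of a torus}

\begin{Lem}\label{l:AS}
The assignment $\ell^\mu(f^p)\mapsto\tilde b^\mu(f)$ defines an isomorphism $\M\simeq Z_H$. It is $\Aut(\D)$-equivariant for the actions \eqref{e:ell} and \eqref{e:twist}.
\end{Lem}

\begin{proof}
The element $\tilde b^\mu(f)$ is central in the Heisenberg enveloping algebra. It is $p$-semilinear in $f$, because commutators are central and $p>2$. For regular $f$ it kills the vacuum, and hence all of $V_\kappa(\h)$. So the assignment is well defined, and it is an isomorphism by Lemma \ref{l:torus}.

Put $r=\Res_t\phi(f)\dlog\phi'$. By \eqref{e:twist}, $\phi\cdot b^\mu(f)=b^\mu(\phi f)-\ck(\mu,\rho)\,r$. Using \eqref{e:cartier} we get
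$$\phi\cdot\tilde b^\mu(f)=\tilde b^\mu(\phi f)-\bigl(\ck(\mu,\rho)^p-\ck(\mu,\rho)\bigr)r^p=\tilde b^\mu(\phi f)-\lambda(\mu,\rho)\,r^p .$$
This is \eqref{e:ell} for $f^p$ and the Frobenius twist of $\phi$.
\end{proof}

From now on we identify $\M$ with $Z_H$. This multiplies degrees by $p$ and sends the symbol $\ell^\mu_n$ to $b^\mu(t^n)^p$. Let $P_i\in\K[\h^*]^W=\K[\fc]$ be the polynomial corresponding to $Q_i$ under $\kappa$. Since $Q_i$ is defined over $\mathbb F_p$, the coefficients of $Q_i(A(\tau))$ go to the $p$th powers of the coefficients of $P_i(\xi(t))$. Together with Theorem \ref{t:lift}, this gives
\begin{equation}\label{e:samegr}
\gr\sP_G=\I\fr=\gr\pi(Z),\qquad\gr\sP_{L_\alpha}=\I_\alpha\fr .
\end{equation}
Both $\sP_G$ and $\pi(Z)$ are stable under $\Aut(\D\fr)$. For $\pi(Z)$ this holds because it is stable under $\Aut(\D)$, and $\Aut(\D)\to\Aut(\D\fr)$ is injective on functions.

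\subsection{Semisimple rank one}

\begin{Lem}\label{l:rigid}
Suppose $G$ has a single positive root $\alpha$. There is at most one $\Aut(\D\fr)$-stable subalgebra $\mathscr E\subset\M$ with $\gr\mathscr E=\K[\Jet(\check\h^*/W)]$. Hence $\pi(Z)=\sP_G$.
\end{Lem}

\begin{proof}
The algebra $\gr\mathscr E$ is generated by the $\ell^\mu_n$ with $\langle\mu,\check\alpha\rangle=0$ and by the coefficients of $\langle\alpha,A(\tau)\rangle^2$. So $\mathscr E$ contains these $\ell^\mu_n$, and it does not contain $\ell^\alpha_{-1}$. It is graded by loop rotation, so it contains an element
$$u=(\ell^\alpha_{-1})^2+c\,\ell^\alpha_{-2},\qquad c\in\K .$$
Take $\phi(\tau)=\tau+\epsilon\tau^2$ with $\epsilon^2=0$. Since $2\rho=\alpha$, formula \eqref{e:ell} gives
$$\phi\cdot\ell^\alpha_{-1}=\ell^\alpha_{-1}-\epsilon\lambda(\alpha,\alpha),\qquad\phi\cdot\ell^\alpha_{-2}=\ell^\alpha_{-2}-2\epsilon\,\ell^\alpha_{-1}.$$
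Thus $\phi\cdot u-u=-2\epsilon(\lambda(\alpha,\alpha)+c)\,\ell^\alpha_{-1}$, which forces $c=-\lambda(\alpha,\alpha)$.

The $\ell^\mu_n$ above and the Taylor coefficients of the translates of $u$ lie in $\mathscr E$, and their symbols generate $\gr\mathscr E$. So they generate $\mathscr E$, which is therefore unique.
\end{proof}

\subsection{The general case}

The next result is the first half of Theorem \ref{t:main}.

\begin{Thm}\label{t:vertex}
We have $\pi(Z)=\sP_G$. Hence there is a unique isomorphism $Z\simeq\K[\Op_\lambda(\D\fr)]$ that carries $\pi$ to pullback under the Miura map, and it is $\Aut(\D)$-equivariant.
\end{Thm}

\begin{proof}
Put $\mathscr E=\bigcap_\alpha\sP_{L_\alpha}\subset\M$. By Proposition \ref{p:HC} and Lemma \ref{l:rigid} for the group $L_\alpha$,
$$\pi(Z)=\pi^{L_\alpha}\pi_{L_\alpha}(Z)\subset\pi^{L_\alpha}\bigl(V_\kappa(\fl_\alpha)^{\Jet L_\alpha}\bigr)=\sP_{L_\alpha}.$$
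So $\pi(Z)\subset\mathscr E$. Also $\sP_G\subset\mathscr E$ by \eqref{e:levi}. On the other hand, Lemma \ref{l:descent} gives $\gr\mathscr E\subset\bigcap_\alpha\I_\alpha\fr=\I\fr$. By \eqref{e:samegr}, both inclusions are equalities. Equivariance follows from that of $\pi$, of the Miura map and of Lemma \ref{l:AS}.
\end{proof}

\section{The punctured disc}\label{s:loop}

\subsection{Main result}\label{ss:loopmain}

\sss Give $y_{i,n}$ degree $d_i$, and write $F_m$ for the resulting filtration. The filtered complete algebra of functions on opers is
$$\K[\Op_\lambda(\pDfr)]_f=\bigcup_m\varprojlim_NF_m\,\K[y_{i,n}]_{n\geqslant-Nd_i}.$$
It consists of the functions of bounded degree in the $y_{i,n}$, $n\in\mathbb Z$.

\sss For $a\in V$, let $Y(a,z)\in\hU[[z^{\pm1}]]$ be the usual normally ordered field. Its coefficient of $z^n$ tends to zero as $n\to-\infty$. We use its standard properties; see \cite[Chs.~3--5]{FBZ}, and \cite[\S3]{ATV} in characteristic $p$. They are the Borcherds identity, the product formula $Y(a_{(-1)}b,z)={:}Y(a,z)Y(b,z){:}$, and the rule $Y(T^{(j)}a,z)=\partial_z^{(j)}Y(a,z)$. Here $\partial_z^{(j)}$ is the divided derivative, and $\sum\epsilon^jT^{(j)}$ is the action of $t\mapsto t-\epsilon$.

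Let $S_i\in Z$ correspond to $y_{i,0}$ under Theorem \ref{t:vertex}. It has symbol $P_i^p$ and loop rotation degree $pd_i$. By equivariance, $T^{(pn)}S_i$ corresponds to $y_{i,n}$, and $T^{(j)}S_i=0$ if $p\nmid j$. In particular $\partial_zY(S_i,z)=0$, so we can write
$$Y(S_i,z)=\sum_{n\in\mathbb Z}S_{i,n}z^{pn}.$$
The next result is the second half of Theorem \ref{t:main}.

\begin{Thm}\label{t:loop}
The assignment $y_{i,n}\mapsto S_{i,n}$ extends to an $\Aut(\D^\times)$-equivariant isomorphism of filtered complete algebras
$$\Psi:\K[\Op_\lambda(\pDfr)]_f\xrightarrow{\ \sim\ }\hU^{\Loop G},$$
which multiplies degrees by $p$. It does not depend on the choice of $\mathfrak s$ or of the $y_i$.
\end{Thm}

\subsection{The transformation rule for fields}

\sss Put $\sV=V\otimes\R\lp z\rp dz$, and define $\Phi:\sV\to\hU$ by $\Phi(a\otimes\omega)=\Res_zY(a,z)\,\omega$. We regard $\sV$ as the vacuum module over the ring $\R\lp z\rp$, with local coordinate $u=t-z$, tensored with $dz$. The group $\Aut(\D^\times)\ltimes\Loop G$ acts on $\sV$ by
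$$g(a\otimes\omega)=g_z(a\otimes\omega),\qquad\phi(a\otimes\omega)=\phi_z(a\otimes\phi\omega),$$
where $g_z(u)=g(z+u)$ and $\phi_z(u)=\phi(z+u)-\phi(z)$. These are $\R\lp z\rp$-points of $\Jet G$ and $\Aut(\D)$.

\begin{Lem}\label{l:fields}
The map $\Phi$ is equivariant for $\Aut(\D^\times)\ltimes\Loop G$.
\end{Lem}

\begin{proof}
We characterize $\Phi$ in a way that is preserved by this group. For $X=x\otimes f(t)\otimes k(z)$ in $\g\otimes\R\lp t\rp\otimes_\R\R\lp z\rp$ and $v\in\sV$, put
$$\Phi_>(X,v)=(xf)\,\Phi(kv),\qquad\Phi_<(X,v)=\Phi(kv)\,(xf).$$
The first expression extends by $z$-adic continuity to $X\in\g\otimes\R\lp t\rp\lp z\rp$. The second extends by $t$-adic continuity to $X\in\g\otimes\R\lp z\rp\lp t\rp$.

The ring $\mathsf A=\R[[t,z]][t^{-1},z^{-1},(t-z)^{-1}]$ has expansions $\iota_>$, $\iota_<$ and $\iota_0$ into $\R\lp t\rp\lp z\rp$, $\R\lp z\rp\lp t\rp$ and $\R\lp z\rp\lp u\rp$, respectively. We have
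\begin{equation}\label{e:ward}
\Phi(\vac\otimes\omega)=\Res\omega,\qquad\Phi(\iota_0X\cdot v)=\Phi_>(\iota_>X,v)-\Phi_<(\iota_<X,v)\quad(X\in\g\otimes\mathsf A).
\end{equation}
For $X=x\,t^mz^n(t-z)^j$ the second formula is the Borcherds identity, and the general case follows by continuity. By induction on PBW degree, \eqref{e:ward} determines $\Phi$ among the $\R$-linear maps that are continuous in $\omega$. So it suffices to show that $\gamma^{-1}\Phi\gamma$ satisfies \eqref{e:ward} for $\gamma=\phi$ and $\gamma=g$.

Let $\phi$ act on $t$ and $z$ simultaneously. This is an automorphism of $\mathsf A$, since $(\phi(t)-\phi(z))/(t-z)$ is a unit of $\R[[t,z]][t^{-1},z^{-1}]$. It commutes with the three expansions, and it preserves residues and the $z$-adic and $t$-adic topologies. So it preserves \eqref{e:ward}.

Let $g$ act on $\g\otimes\mathsf A$ by $\Ad_{g(t)}$. The three terms of the second formula then acquire central corrections, given by the three residues of the form $\eta=\kappa'(g^{-1}dg,X)\in\mathsf A\,dt$. They cancel, because
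$$\Res_u\iota_0\eta=\Res_t\iota_>\eta-\Res_t\iota_<\eta.\qedhere$$
\end{proof}

In particular, the modes of every $a\in Z$ are $\Loop G$-invariant, since $g_za=a$. They are therefore central.

\subsection{Symbols of invariants}

\sss Put $X_N=t^{-N}\g^*[[t]]dt$. Then $\gr(U/I_N)=\K[X_N]$, so a symbol in $\hU$ is a compatible system of homogeneous polynomials on the $X_N$. For $a\in F_dV$, the symbol of $Y(a,z)$ at $\xi$ is $\sigma_d(a)$ evaluated on the arc $\xi(z+u)$.

Write $P_i(\xi(z))=\sum P_{i,n}z^n$. The $P_{i,n}$ with $n<-Nd_i$ vanish on $X_N$. Multiplication by $t^N$ identifies $X_N$ with $\Jet\g^*$. So by Proposition \ref{p:classical}(1), the remaining $P_{i,n}$ freely generate $\K[X_N]^{\Jet G}$. Let $\widehat\I$ be the graded algebra of symbols whose restriction to each $X_N$ is a polynomial in the $P_{i,n}$. Its elements are $\Loop G$-invariant, and it contains $\gr(\hU^{\Loop G})$.

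\begin{Lem}\label{l:upper}
The symbol of an element of $\hU^{\Loop G}$ restricts on each $X_N$ to a polynomial in the $P_{i,n}^p$.
\end{Lem}

\begin{proof}
Fix $g\in\Loop H(\R)$. For $f\in\widehat\I$ of degree $d$, choose a lift $a\in F_d\hU$ and put
$$\delta_gf=\sigma_{d-1}(ga-a)\big|_{\Loop\h^*}.$$
This does not depend on the lift, because $g$ fixes $\Loop\h^*$ pointwise. Since $g$ is an algebra automorphism, $\delta_g$ is a derivation along the restriction to $\Loop\h^*$. It is continuous in each degree. Indeed, a symbol vanishing on $X_{N'}$ has a lift in the closure of $I_{N'}$, and $gI_{N'}\subset I_N$ for $N'\gg N$.

Let $a_i\in F_{d_i}V$ be a lift of $P_i$. By Lemma \ref{l:fields}, $gY(a_i,z)-Y(a_i,z)=Y(g_za_i-a_i,z)$. Formula \eqref{e:first}, applied to $g_z$, then gives
$$\delta_gP_i(\xi(z))=\bigl\langle dP_i(\xi(z)),\ \kappa\bigl(g(z)^{-1}g'(z)\bigr)\bigr\rangle .$$
So $\delta_g$ agrees on the $P_{i,n}$ with the derivative $\partial_g$ along $\kappa(\dlog g)$. By continuity, $\delta_g=\partial_g$ on $\widehat\I$.

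Now let $f$ be the symbol of an invariant. Then $\partial_g(f|_{\Loop\h^*})=0$ for all $g$. Take $g$ as in \eqref{e:test}, and also $g=\check\nu(t-\epsilon)$ with $\epsilon$ nilpotent, for which $\dlog g=\check\nu\sum_{n\geqslant0}\epsilon^nt^{-n-1}dt$. We find that all partial derivatives of $f|_{\Loop\h^*}$ vanish. The claim follows from Lemma \ref{l:descent}(1), applied on each $X_N\simeq\Jet\g^*$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{t:loop}]
{\it Step 1}. The element $S_{i,n}$ is central, lies in $F_{pd_i}\hU$, and has symbol $P_{i,n}^p$. The powers of $t$ in each of its monomials add up to $-p(n+d_i)$. For $N\geqslant1$, the space $F_{pd_i}(U/I_N)$ is spanned by monomials for which this sum is at most $pd_i(N-1)$. So $S_{i,n}$ vanishes in $U/I_N$ when $n<-Nd_i$.

We thus obtain compatible maps $\K[y_{i,n}]_{n\geqslant-Nd_i}\to U/I_N$. They are injective and multiply degrees by $p$, because the corresponding $P_{i,n}^p$ are algebraically independent on $X_N$. In the limit they give a homomorphism $\Psi$ to $\hU^{\Loop G}$ that is a topological embedding on each filtered piece. By Lemma \ref{l:upper}, every invariant has the same symbol as an element of the image. Induction on the degree shows that $\Psi$ is surjective.

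{\it Step 2}. Substituting $t=z+u$, that is, $\tau=z^p+u^p$, turns an $\R$-point $y$ of $\Op_\lambda(\pDfr)$ into an $\R\lp z\rp$-point $y_z$ of $\Op_\lambda(\D\fr)$. For $a\in Z=\K[\Op_\lambda(\D\fr)]$ we claim that
\begin{equation}\label{e:taylor}
Y(a,z)=\Psi\bigl(y\mapsto a(y_z)\bigr),
\end{equation}
where $\Psi$ is applied to each coefficient. For $a=S_i$ this is the definition of $\Psi$. It follows for $a=T^{(pn)}S_i$, because $\partial_z^{(pn)}$ acts on series in $z^p$ as the $n$th divided derivative in $z^p$. These elements generate $Z$, and both sides are multiplicative, since the modes are central. This proves \eqref{e:taylor}. As this formula involves no choices and determines $\Psi$, the map $\Psi$ is canonical.

{\it Step 3}. For $a\otimes\omega\in Z\otimes\R\lp z\rp dz$, let $\Phi^{\mathrm{op}}(a\otimes\omega)$ be the function $y\mapsto\Res_za(y_z)\,\omega$. The substitution $t=z+u$ intertwines $\phi$ with the automorphism $(z,u)\mapsto(\phi(z),\phi_z(u))$, and it carries gauge transformations to gauge transformations. By Theorem \ref{t:vertex}, $\phi_z$ acts in the same way on $Z$ and on $\K[\Op_\lambda(\D\fr)]$. Since residues are invariant, $\Phi^{\mathrm{op}}$ is $\Aut(\D^\times)$-equivariant.

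By \eqref{e:taylor} we have $\Psi\circ\Phi^{\mathrm{op}}=\Phi$ on $Z\otimes\R\lp z\rp dz$, and $\Phi$ is equivariant by Lemma \ref{l:fields}. So $\Psi$ commutes with $\Aut(\D^\times)$ on the image of $\Phi^{\mathrm{op}}$. This image contains the topological generators $y_{i,n}=\Phi^{\mathrm{op}}(S_i\otimes z^{-pn-1}dz)$. Hence $\Psi$ is equivariant.
\end{proof}

\end{document}
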